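\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{pr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\KT}{\mathcal{K}_T}
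\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{\bf A Short Proof of the Validity of an Independence Test for
High-Dimensional Nonstationary Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This manuscript gives a short, self-contained proof of the theorems of
\citet{Zhang26} on testing independence between two high-dimensional
nonstationary time series: the test statistic is asymptotically normal under
the null hypothesis, and a dependent wild bootstrap estimates its distribution
consistently. We shorten the memory of every observation once, to the smallest
lag retained by the statistic. The triangle inequality controls the error. What
remains is a sum of $1$-dependent blocks, and one variance bound for these
blocks yields both theorems. The argument needs only four moments, and it
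validates the bootstrap for every bandwidth that is large compared with the
lags in the statistic and small compared with the sample size. We also recover
the moment inequalities of that paper, with Frobenius norms in the bound for
quadratic forms.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\bx_t\in\mathbf{R}^{d_1}$ and $\by_t\in\mathbf{R}^{d_2}$, $t=1,\dots,T$, be
centered time series whose dimensions may grow with $T$ and whose
autocovariances may change with $t$. The hypothesis $H_0$ states that the two
series are independent. \citet{Zhang26} tests $H_0$ by summing products
$\bx_t^\top\bx_u\,\by_{t-s}^\top\by_{u-s}$ over pairs of times with
$\lambda_1\le t-u\le\lambda_2$. The main result of that work (Theorem~3.3 there)
is the asymptotic normality of this sum under $H_0$. It is derived from moment
inequalities (Theorem~3.1 there) and is complemented by the consistency of a
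bootstrap (Theorem~3.4 there). We prove all three, under assumptions implied by
the original ones.

The original argument splits each inner product at a lag that depends on the
pair $(t,u)$, and expands the remainders in further martingales. It then
approximates the inner products by their conditional expectations over a longer
window, forms big and small blocks, and applies Lindeberg's replacement method.
The bootstrap variance is treated separately, lag by lag and in several cases.
Eight families of martingales are constructed in all.

Our proof of the two limit theorems uses one such family, and rests on three
observations.
\begin{enumerate}
\item Replace each \emph{observation} by its conditional expectation given its
last $\lambda_1$ innovations. The assumed growth of $\lambda_1$ makes the error
so small that it can be summed term by term. No remainder is carried further.
\item The two vectors in each inner product are now independent. A quadratic
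form therefore becomes a linear form whose coefficients depend only on later
innovations, and a single inequality for linear forms gives every moment bound.
\item The bootstrap multipliers can be held constant on blocks. The bootstrap
variance is then a quadratic form in $1$-dependent block sums, as is the
quantity that governs the central limit theorem. One count of nonzero
covariances handles both.
\end{enumerate}
The outside results used are Burkholder's inequality, martingale convergence,
and textbook facts on weak convergence.

Section~\ref{sec.lit} discusses earlier work, Section~\ref{sec.setting} recalls
the test, and Section~\ref{sec.results} states the theorems and compares their
assumptions with the original ones. Appendix~\ref{app} contains all proofs.

\subsection{Related literature}\label{sec.lit}

\textbf{Trimmed quadratic statistics.} Omitting nearby pairs of times to reduce
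bias appears in \citet{WangShao20} and, for nonstationary series, in
\citet{Zhang25}. The closest work is \citet{Zhang26}, and we know of no other
proof of its theorems. We keep two of its ideas. The first is the backward
martingale decomposition, which is applied there to linear forms and to the
leading part of a quadratic form; Lemma~\ref{lem.linear} merges these two
calculations. The second is to condition on one series when bounding moments in
the other.

\textbf{Finite-memory approximation.} The dependence measure is a version of
that of \citet{Wu05}. Approximating a causal process by conditional
expectations given finitely many innovations is standard; see \citet{LiuWu10}
for quadratic forms. The point here is to match the memory to the gap
$\lambda_1$. Central limit theorems for $1$-dependent arrays are classical
\citep{Orey58,Janson21}. We prove the case we need in a few lines, using the
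differential equation for the characteristic function that
\citet{Tikhomirov80} developed from the method of \citet{Stein72}.

\textbf{Wild bootstrap.} The dependent wild bootstrap is due to
\citet{Shao10}. Its conditional variance is a kernel variance estimator, for
which \citet{deJongDavidson00} give general consistency results. Multipliers
that are constant on blocks serve as a resampling scheme in \citet{Shao11}; we
use them only within a proof.

\subsection{Frequently-used notations}

We write $|\cdot|_2$ for the Euclidean or spectral norm, $|\cdot|_F$ for the
Frobenius norm, $\bv^{(i)}$ for the $i$th coordinate of $\bv$, and $\Phi$ for
the standard normal distribution function. For a random variable or vector,
$\|\bv\|_p=(\E|\bv|_2^p)^{1/p}$. The constant $C$ may change from line to line,
and depends only on the kernel and on the constants $M,\alpha,C_0,c$ introduced
below. For $p\ge2$, Minkowski's inequality in $L^{p/2}$ gives
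\begin{equation}\label{eq.coord}
\|\bv\|_p^2\le\sum_i\|\bv^{(i)}\|_p^2 .
\end{equation}
We use the inequality of \citet{Burkholder73} in the following form: if $p\ge2$
and $D_1,\dots,D_N\in L^p$ are martingale differences, then
\begin{equation}\label{eq.burk}
\Big\|\sum_kD_k\Big\|_p^2\le C_p\sum_k\|D_k\|_p^2 ,
\end{equation}
where $C_p$ depends only on $p$.

\section{Setting and methodology}\label{sec.setting}

This section recalls the procedure of \citet{Zhang26}, which we leave unchanged.

\subsection{The test statistic}

Put $\bz_t=(\bx_t^\top,\by_t^\top)^\top$ and $d=d_1+d_2$. Given integers
$1\le\lambda_1<\lambda_2<T$ and $h\ge1$, let
\[
\Lambda=\lambda_2-\lambda_1,\qquad \cU=2\sqrt{d_1d_2T\Lambda h},\qquad
\cI_t=\{u\ge1:\lambda_1\le t-u\le\lambda_2\}.
\]
The set $\cI_t$ has at most $2\Lambda$ elements and is empty for
$t\le\lambda_1$. We abbreviate $\sum_{t=1}^T$ to $\sum_t$ and
$\sum_{t=1}^T\sum_{u\in\cI_t}$ to $\sum_{t,u}$. The statistic is
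$\wh R=\sum_tO_t$, where
\begin{equation}\label{eq.O}
O_t=\frac1{\cU}\sum_{u\in\cI_t}\Bigg(
\sum_{s=0}^{h\wedge(u-1)}\bx_t^\top\bx_u\,\by_{t-s}^\top\by_{u-s}
+\sum_{s=1}^{h\wedge(u-1)}\bx_{t-s}^\top\bx_{u-s}\,\by_t^\top\by_u\Bigg).
\end{equation}
Subtracting from each inner product in \eqref{eq.O} its expectation defines
$O_t^\dagger$. The canonical statistic is $\wh R^\dagger=\sum_tO_t^\dagger$, and
we set $\sigma^2=\Var(\wh R^\dagger)$.

\subsection{The bootstrap}

\begin{definition}[Kernel function]\label{def.kernel}
A kernel is an even, integrable function $K:\mathbf{R}\to[0,\infty)$ with
$K(0)=1$ that is nonincreasing on $[0,\infty)$, has a bounded derivative, and
has a nonnegative, integrable Fourier transform.
\end{definition}

For a bandwidth $\KT>0$, draw a centered Gaussian vector $(e_1^*,\dots,e_T^*)$,
independently of everything else, with $\E[e_t^*e_u^*]=K((t-u)/\KT)$. The
condition on the Fourier transform guarantees that such a vector exists. The
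bootstrap statistic is $\wh R^*=\sum_tO_te_t^*$. Under the conditional
probability $\pr^*$ given the data, it is centered normal with variance
\[
\wh\sigma^2=\sum_{t=1}^T\sum_{u=1}^TO_tO_u\,K\Big(\frac{t-u}{\KT}\Big).
\]
The test compares $|\wh R|$ with an upper quantile of $|\wh R^*|$ under $\pr^*$.

\section{Asymptotic results}\label{sec.results}

\subsection{Short-range dependence and moment inequalities}

Let $e_t$, $t\in\mathbf{Z}$, be independent random elements, not necessarily
identically distributed, and let $\bz_t=g_{t,T}(\dots,e_{t-1},e_t)$ for
measurable functions $g_{t,T}$. For $j\ge0$, let $\bz_{t,j}$ be the result of
replacing $e_{t-j}$ in this formula by an independent copy. Write
$\cF_{t,j}=\sigma(e_{t-j},\dots,e_t)$, with $\cF_{t,-1}$ trivial, and
\[
\delta_j=\sup_{t\in\mathbf{Z}}\ \sup_{|\ba|_2=1}
\|\ba^\top(\bz_t-\bz_{t,j})\|_M .
\]

\begin{definition}[$(M,\alpha)$-short-range dependence]\label{def.srd}
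The process $\bz_t$ is $(M,\alpha)$-short-range dependent if it is centered and
there is a constant $C_0$, free of $T$, such that
$\|\ba^\top\bz_t\|_M\le C_0|\ba|_2$ and
$\sum_{j\ge s}\delta_j\le C_0(1+s)^{-\alpha}$ for all $t$, $\ba$ and $s\ge0$.
\end{definition}

\begin{theorem}\label{thm.moment}
Suppose Definition~\ref{def.srd} holds with $M\ge4$ and $\alpha>1$. For
deterministic $\ba_t\in\mathbf{R}^d$ and any integer $s\ge0$,
\begin{equation}\label{eq.thm1}
\begin{aligned}
\Big\|\sum_t\ba_t^\top\bz_t\Big\|_M&\le C\Big(\sum_t|\ba_t|_2^2\Big)^{1/2},\\
\Big\|\sum_t\ba_t^\top(\bz_t-\E[\bz_t\mid\cF_{t,s}])\Big\|_M
&\le\frac{C}{(1+s)^\alpha}\Big(\sum_t|\ba_t|_2^2\Big)^{1/2}.
\end{aligned}
\end{equation}
For deterministic $\bA_{tu}\in\mathbf{R}^{d\times d}$, let
$Q_t=\sum_{u\in\cI_t}\bz_t^\top\bA_{tu}\bz_u$ and
$a^\dagger=\max_{t\le T,\,u\in\cI_t}|\bA_{tu}|_2$. Then, for any integer
$S>2\lambda_2$,
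\begin{align}
\Big\|\sum_t(Q_t-\E Q_t)\Big\|_{M/2}
&\le C\Big(1+\frac{\sqrt{dT\Lambda}}{\lambda_1^\alpha}\Big)
\Big(\sum_{t,u}|\bA_{tu}|_F^2\Big)^{1/2},\label{eq.thm2}\\
\Big\|\sum_t(Q_t-\E[Q_t\mid\cF_{t,S}])\Big\|_{M/2}
&\le\frac{Cd\sqrt T\,\lambda_2\,a^\dagger}{S^{\alpha-1}}.\label{eq.thm3}
\end{align}
\end{theorem}

\begin{remark}
Theorem~3.1 of \citet{Zhang26} assumes $M,\alpha>8$, $d=O(T)$ and
$\lambda_1\asymp T^{\kappa_1}$ with $\kappa_1>5/(2(\alpha-2))$. Then
$\sqrt{dT\Lambda}\,\lambda_1^{-\alpha}=o(1)$. Since
$|\bA|_F^2\le d|\bA|_2^2$, the right sides of \eqref{eq.thm2} and
\eqref{eq.thm3} are at most constant multiples of
$(d\sum_{t,u}|\bA_{tu}|_2^2)^{1/2}$ and
$T^{3/2}a^\dagger(S-\lambda_2)^{2-\alpha}$. These are the bounds stated there.
\end{remark}

\subsection{Asymptotic distribution under $H_0$}

Two quantities summarize the tuning parameters:
\[
\rho=\frac{\sqrt{dT\Lambda h}}{\lambda_1^{\alpha}},\qquad
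L=\lambda_1+\lambda_2+h .
\]
The first will bound the cost of shortening the memory of the observations, and
the second will bound the memory of $O_t$ afterwards. Limits are taken as
$T\to\infty$.

\begin{assumption}\label{as.null}
Each $e_t=(e_t^{(1)},e_t^{(2)})$ has independent components, $\bx_t$ is a
function of $(e_k^{(1)})_{k\le t}$, and $\by_t$ is a function of
$(e_k^{(2)})_{k\le t}$. Definition~\ref{def.srd} holds with $M\ge4$ and
$\alpha>1$.
\end{assumption}

\begin{assumption}\label{as.lags}
$\rho\to0$ and $L/T\to0$.
\end{assumption}

\begin{assumption}\label{as.var}
For some constant $c>0$, $\sigma^2>c$ for all large $T$.
\end{assumption}

\begin{theorem}\label{thm.clt}
Under Assumptions~\ref{as.null}--\ref{as.var},
\[
\sup_{x\in\mathbf{R}}\big|\pr(\wh R\le x)-\Phi(x/\sigma)\big|=o(1).
\]
\end{theorem}

\begin{theorem}\label{thm.boot}
Suppose Assumptions~\ref{as.null}--\ref{as.var} hold, $K$ satisfies
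Definition~\ref{def.kernel}, $L/\KT\to0$ and $\KT/T\to0$. Then, for large $T$,
\begin{equation}\label{eq.sd}
\|\wh\sigma-\sigma\|_2\le C\big(\rho+\sqrt{L/\KT}+\sqrt{\KT/T}\big),
\end{equation}
and
\[
\sup_{x\in\mathbf{R}}\big|\pr^*(\wh R^*\le x)-\Phi(x/\sigma)\big|=o_p(1).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems~3.3 and~3.4 of \citet{Zhang26}. That paper
imposes Assumptions~\ref{as.null} and~\ref{as.var} with $M,\alpha>8$ and
$d_1,d_2\asymp T$, together with
\[
\lambda_1\asymp T^{\kappa_1},\quad\lambda_2\asymp T^{\kappa_2},\quad
h\asymp T^{\kappa_h},\qquad
\frac5{2(\alpha-2)}<\kappa_1<\kappa_2<1,\quad0<\kappa_h<1 .
\]
As $\alpha\kappa_1>5/2$, we get $\rho=O(T^{2-\alpha\kappa_1})=o(T^{-1/2})$. Also
$L\asymp T^\kappa$ with $\kappa=\max(\kappa_2,\kappa_h)<1$, so
Assumption~\ref{as.lags} holds. For the bootstrap, that paper further requires
$\alpha>17$, $\kappa<1/6$ and $\KT\asymp T^{\kappa_k}$ with
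$2\kappa<\kappa_k<1/2-\kappa$. Theorem~\ref{thm.boot} needs only
$\kappa<\kappa_k<1$ in place of these three conditions.
\end{remark}

\appendix

\section{Proofs of the results in Section~\ref{sec.results}}\label{app}

We start with two lemmas, valid under Definition~\ref{def.srd} with $M\ge4$.
Theorems~\ref{thm.clt} and~\ref{thm.boot} use these lemmas directly and do not
depend on Theorem~\ref{thm.moment}. For an integer $m\ge0$, define
\[
\bz_t^{[m]}=\E[\bz_t\mid\cF_{t,m-1}],\qquad \bz_t^{[\infty]}=\bz_t,\qquad
\wt\bz_t=(\wt\bx_t^\top,\wt\by_t^\top)^\top=\bz_t^{[\lambda_1]} .
\]
Thus $\bz_t^{[0]}=0$, and $\bz_t^{[m]}\to\bz_t$ in $L^M$ by martingale
convergence. If $u\in\cI_t$, then $\wt\bz_t$ is a function of
$e_{u+1},\dots,e_t$. It is therefore independent of $\wt\bz_u$, and
$\E[\wt\bz_t^\top\bA\wt\bz_u]=0$ for every matrix $\bA$.

\begin{lemma}\label{lem.linear}
For each $t$, let $\bv_t\in L^M$ be a random vector in $\mathbf{R}^d$ that is a
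function of $(e_k)_{k>t}$. Then, for $0\le l<m\le\infty$,
\[
\Big\|\sum_t\bv_t^\top\big(\bz_t^{[m]}-\bz_t^{[l]}\big)\Big\|_M
\le\frac C{(1+l)^\alpha}\Big(\sum_t\|\bv_t\|_M^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\bd_{t,j}=\bz_t^{[j+1]}-\bz_t^{[j]}=\E[\bz_t-\bz_{t,j}\mid\cF_{t,j}]$. By
Jensen's inequality, $\|\ba^\top\bd_{t,j}\|_M\le\delta_j|\ba|_2$ for
deterministic $\ba$. Since $\bv_t$ is independent of $\bd_{t,j}$, conditioning
on $\bv_t$ gives $\|\bv_t^\top\bd_{t,j}\|_M\le\delta_j\|\bv_t\|_M$.

Put $\cG_k=\sigma(e_k,e_{k+1},\dots)$. The variable $\bv_t^\top\bd_{t,j}$ is
$\cG_{t-j}$-measurable, and
\[
\E[\bv_t^\top\bd_{t,j}\mid\cG_{t-j+1}]
=\bv_t^\top\E[\bd_{t,j}\mid\cF_{t,j-1}]=0 .
\]
For fixed $j$, these variables are thus martingale differences in the order
$t=T,\dots,1$. By \eqref{eq.burk},
$\|\sum_t\bv_t^\top\bd_{t,j}\|_M\le C\delta_j(\sum_t\|\bv_t\|_M^2)^{1/2}$.
Summing over $l\le j<m$ finishes the proof.
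\end{proof}

\begin{lemma}\label{lem.quad}
For deterministic $d\times d$ matrices $\bA_{tu}$,
\begin{equation}\label{eq.quad}
\Big\|\sum_{t,u}\wt\bz_t^\top\bA_{tu}\wt\bz_u\Big\|_M^2
\le C\sum_{t,u}|\bA_{tu}|_F^2 .
\end{equation}
For a deterministic $d\times d$ matrix $\bA$, $1\le t,u\le T$ and $m\ge1$,
\begin{equation}\label{eq.one}
\big\|\bz_t^\top\bA\bz_u-(\bz_t^{[m]})^\top\bA\bz_u^{[m]}\big\|_{M/2}
\le C\sqrt d\,m^{-\alpha}|\bA|_F .
\end{equation}
\end{lemma}

\begin{proof}
The sum in \eqref{eq.quad} equals $\sum_u\bv_u^\top\wt\bz_u$, where
$\bv_u=\sum_{t\le T:\,u\in\cI_t}\bA_{tu}^\top\wt\bz_t$ is a function of
$(e_k)_{k>u}$. The coordinate $\bv_u^{(i)}$ is itself a linear form in the
$\wt\bz_t$, whose coefficients are the $i$th columns of the $\bA_{tu}$. Apply
Lemma~\ref{lem.linear} with $(l,m)=(0,\lambda_1)$, then \eqref{eq.coord}, then
the lemma again:
\[
\Big\|\sum_u\bv_u^\top\wt\bz_u\Big\|_M^2\le C\sum_u\|\bv_u\|_M^2
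\le C\sum_u\sum_{i=1}^d\|\bv_u^{(i)}\|_M^2\le C\sum_{t,u}|\bA_{tu}|_F^2 .
\]
If $\ba_1^\top,\dots,\ba_d^\top$ are the rows of $\bA$, the difference in
\eqref{eq.one} equals
\[
\sum_{i=1}^d\Big\{(\bz_t-\bz_t^{[m]})^{(i)}\,\ba_i^\top\bz_u
+(\bz_t^{[m]})^{(i)}\,\ba_i^\top(\bz_u-\bz_u^{[m]})\Big\}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem.linear} with a single
nonzero coefficient, its $L^{M/2}$ norm is at most
$Cm^{-\alpha}\sum_i|\ba_i|_2\le Cm^{-\alpha}\sqrt d\,|\bA|_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.moment}]
Lemma~\ref{lem.linear} with $m=\infty$ and $l=0$ or $l=s+1$ gives
\eqref{eq.thm1}.

The sum in \eqref{eq.quad} is centered. By \eqref{eq.one}, its $L^{M/2}$
distance from $\sum_tQ_t$ is at most
\[
C\sqrt d\,\lambda_1^{-\alpha}\sum_{t,u}|\bA_{tu}|_F
\le C\sqrt{dT\Lambda}\,\lambda_1^{-\alpha}
\Big(\sum_{t,u}|\bA_{tu}|_F^2\Big)^{1/2}.
\]
Centering $\sum_tQ_t$ at most doubles this distance, so \eqref{eq.quad} gives
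\eqref{eq.thm2}.

For $j>S$, let $\Delta_{t,j}=\E[Q_t\mid\cF_{t,j}]-\E[Q_t\mid\cF_{t,j-1}]$ and
$m=j-\lambda_2>j/2$. Replacing $\bz$ by $\bz^{[m]}$ in $Q_t$ yields an
$\cF_{t,j-1}$-measurable variable $Q_t'$. Hence, by \eqref{eq.one},
\[
\|\Delta_{t,j}\|_{M/2}\le2\|Q_t-Q_t'\|_{M/2}
\le Cd\lambda_2a^\dagger j^{-\alpha}.
\]
As in Lemma~\ref{lem.linear}, $\Delta_{T,j},\dots,\Delta_{1,j}$ are martingale
differences, so
$\|\sum_t\Delta_{t,j}\|_{M/2}\le Cd\sqrt T\lambda_2a^\dagger j^{-\alpha}$.
Summing over $j>S$ gives \eqref{eq.thm3}.
\end{proof}

\subsection{Proofs of the distributional results under $H_0$}

From now on Assumptions~\ref{as.null}--\ref{as.var} hold and $T$ is large; in
particular $\rho\le1$ and $L\le T$. Define $\wt O_t$ by \eqref{eq.O} with
$\wt\bx,\wt\by$ in place of $\bx,\by$. The processes $\bx,\wt\bx$ are functions
of the sequence $e^{(1)}$, and $\by,\wt\by$ are functions of the independent
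sequence $e^{(2)}$. Hence $\E\wt O_t=\E O_t^\dagger=0$. We apply
Lemma~\ref{lem.quad} to inner products by writing
$\bx_t^\top\bx_u=\bz_t^\top\bP_1\bz_u$ and
$\by_t^\top\by_u=\bz_t^\top\bP_2\bz_u$, where the coordinate projections $\bP_k$
satisfy $|\bP_k|_F^2=d_k$.

\begin{lemma}\label{lem.O}
For every $t\le T$ and all real numbers $w_1,\dots,w_T$,
\begin{gather}
\|O_t-\wt O_t\|_2+\|O_t^\dagger-\wt O_t\|_2\le C\rho/T,\label{eq.approx}\\
\Big\|\sum_tw_t\wt O_t\Big\|_4^2\le\frac CT\sum_tw_t^2 .\label{eq.weight}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta=\sqrt d\,\lambda_1^{-\alpha}\le\rho\le1$. The variable $\cU O_t$ is a
sum of at most $6\Lambda h$ products $XY$, where $X$ is an inner product of
$\bx$'s and $Y$ is one of $\by$'s. Let $\wt X\wt Y$ be the corresponding term of
$\cU\wt O_t$. Lemma~\ref{lem.quad} gives
\[
\|\wt X\|_2\le C\sqrt{d_1},\qquad\|X-\wt X\|_2\le C\eta\sqrt{d_1},
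\]
and the same bounds for $Y$ with $d_2$. In particular $\|Y\|_2\le C\sqrt{d_2}$.
Since $(X,\wt X)$ is independent of $(Y,\wt Y)$,
\[
\|XY-\wt X\wt Y\|_2\le\|X-\wt X\|_2\|Y\|_2+\|\wt X\|_2\|Y-\wt Y\|_2
\le C\eta\sqrt{d_1d_2}.
\]
Adding these bounds gives
$\|O_t-\wt O_t\|_2\le C\eta\sqrt{\Lambda h/T}=C\rho/T$. Because $\E\wt X=0$,
replacing $X$ by $X-\E X$ does not increase $\|X-\wt X\|_2$, and likewise for
$Y$. The same calculation therefore applies to $O_t^\dagger$, which proves
\eqref{eq.approx}.

The first inner sum in \eqref{eq.O} contributes to $\sum_tw_t\wt O_t$ the amount
\[
H=\frac1{\cU}\sum_{t,u}w_t\gamma_{tu}\,\wt\bx_t^\top\wt\bx_u,\qquad
\gamma_{tu}=\sum_{s=0}^{h\wedge(u-1)}\wt\by_{t-s}^\top\wt\by_{u-s}.
\]
Here $u-s\in\cI_{t-s}$, so \eqref{eq.quad} gives
$\|\gamma_{tu}\|_4^2\le Cd_2h$. Conditioning on $e^{(2)}$ fixes the
$\gamma_{tu}$ and leaves the law of $\wt\bx$ unchanged. A second use of
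\eqref{eq.quad} thus gives
$\E[H^4\mid e^{(2)}]\le C\big(d_1\cU^{-2}\sum_{t,u}w_t^2\gamma_{tu}^2\big)^2$.
Taking expectations and using Minkowski's inequality,
\[
\|H\|_4^2\le\frac{Cd_1}{\cU^2}\sum_{t,u}w_t^2\|\gamma_{tu}\|_4^2
\le\frac{Cd_1d_2\Lambda h}{\cU^2}\sum_tw_t^2\le\frac CT\sum_tw_t^2 .
\]
For the second inner sum, exchange $\bx$ and $\by$ and omit $s=0$.
\end{proof}

Let $W=\sum_t\wt O_t$ and $\tau=\|W\|_2$. Since $\sigma=\|\wh R^\dagger\|_2$,
summing \eqref{eq.approx} over $t$ gives
\begin{equation}\label{eq.W}
\|\wh R-W\|_2+|\sigma-\tau|\le C\rho .
\end{equation}
In particular, $\tau$ is bounded away from zero. Split $W$ into
$n=\lceil T/L\rceil$ centered blocks
\[
B_j=\sum_{t\le T:\ \lceil t/L\rceil=j}\wt O_t,\qquad j=1,\dots,n .
\]
Then $n\to\infty$, and \eqref{eq.weight} gives
\begin{equation}\label{eq.B}
\|B_j\|_4\le C\sqrt{L/T}\le Cn^{-1/2}.
\end{equation}
As $\wt O_t$ involves only the $e_k$ with $t-L<k\le t$, the block $B_j$ involves
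only those with $(j-2)L<k\le jL$. The blocks are therefore $1$-dependent: two
families of blocks are independent whenever their index sets are at distance at
least $2$.

\begin{lemma}\label{lem.count}
For any numbers $c_{ij}\in[0,1]$,
\[
\Var\Big(\sum_{i,j=1}^nc_{ij}B_iB_j\Big)\le\frac C{n^2}\sum_{i,j=1}^nc_{ij}.
\]
\end{lemma}

\begin{proof}
We claim that $\Cov(B_iB_j,B_kB_l)=0$ unless both $k$ and $l$ are within
distance $2$ of $\{i,j\}$. Suppose that $l$, say, is at distance at least $3$.
If $|k-l|\le1$, then $(B_k,B_l)$ is independent of $(B_i,B_j)$. Otherwise $B_l$
is independent of $(B_i,B_j,B_k)$, so $\E[B_iB_jB_kB_l]=\E[B_kB_l]=0$. This
proves the claim. Each $(i,j)$ thus has at most $100$ partners $(k,l)$ with
nonzero covariance, and each covariance is $O(n^{-2})$ by \eqref{eq.B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.clt}]
Let $N_j=\sum_{|k-j|\le1}B_k$ and $V=\sum_jB_jN_j$. Since $B_j$ is centered and
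independent of $W-N_j$, we have $\E V=\tau^2$ and
$\E[B_je^{\ii\theta(W-N_j)}]=0$. Lemma~\ref{lem.count} gives
$\|V-\tau^2\|_2\le Cn^{-1/2}$, and \eqref{eq.B} gives
$\sum_j\E[|B_j|N_j^2]\le Cn^{-1/2}$. Using $|1-e^{-\ii a}-\ii a|\le a^2/2$, we
find that $\varphi(\theta)=\E e^{\ii\theta W}$ satisfies
\begin{align*}
\varphi'(\theta)
&=\ii\sum_j\E\big[B_je^{\ii\theta W}(1-e^{-\ii\theta N_j})\big]\\
&=-\theta\,\E[Ve^{\ii\theta W}]+O(\theta^2n^{-1/2})
=-\tau^2\theta\varphi(\theta)+r(\theta),
\end{align*}
where $|r(\theta)|\le C(|\theta|+\theta^2)n^{-1/2}$. As $\varphi(0)=1$,
\[
\big|\varphi(\theta)-e^{-\tau^2\theta^2/2}\big|
=\Big|\int_0^\theta e^{-\tau^2(\theta^2-v^2)/2}\,r(v)\,\mathrm{d}v\Big|
\le C(\theta^2+|\theta|^3)n^{-1/2}.
\]
Replace $\theta$ by $\theta/\tau$ and recall that $1/\tau$ is bounded. By
L\'evy's continuity theorem, $W/\tau$ converges in distribution to $N(0,1)$. By
\eqref{eq.W} and Slutsky's theorem, so does $\wh R/\sigma$. The distribution
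functions converge uniformly because $\Phi$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.boot}]
Take $T$ so large that $L\le\KT$. Let $\xi_j=e^*_{(j-1)L+1}$ be the first
multiplier of block $j$, and put $W^*=\sum_j\xi_jB_j$. Then
\[
\wh R^*-W^*=\sum_te_t^*(O_t-\wt O_t)+\sum_tw_t\wt O_t,\qquad
w_t=e_t^*-\xi_{\lceil t/L\rceil}.
\]
The multipliers are independent of the innovations $e=(e_k)_{k\in\mathbf{Z}}$,
and $\E w_t^2\le2(1-K(L/\KT))\le CL/\KT$. Apply \eqref{eq.approx} to the first
sum. Apply \eqref{eq.weight} to the second, conditionally on the multipliers.
This gives
\[
\|\wh R^*-W^*\|_2\le C\big(\rho+\sqrt{L/\KT}\big).
\]
Given $e$, the second moment of $\wh R^*$ is $\wh\sigma^2$ and that of $W^*$ is
\[
V^*=\sum_{i,j=1}^nc_{ij}B_iB_j,\qquad c_{ij}=K\big((i-j)L/\KT\big).
\]
The triangle inequality for the conditional $L^2$ norm yields
$|\wh\sigma-\sqrt{V^*}|^2\le\E[(\wh R^*-W^*)^2\mid e]$, and so
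\begin{equation}\label{eq.freeze}
\|\wh\sigma-\sqrt{V^*}\|_2\le C\big(\rho+\sqrt{L/\KT}\big).
\end{equation}

It remains to compare $V^*$ with $\tau^2$. By $1$-dependence and \eqref{eq.B},
\[
|\E V^*-\tau^2|=2\big(1-K(L/\KT)\big)\Big|\sum_{j<n}\E[B_jB_{j+1}]\Big|
\le CL/\KT .
\]
Since $K$ is even and nonincreasing on $[0,\infty)$, we have
$\sum_jc_{ij}\le1+(\KT/L)\int K\le C\KT/L$. Lemma~\ref{lem.count} then gives
$\Var(V^*)\le C\KT/(nL)\le C\KT/T$. Therefore
\[
\|\sqrt{V^*}-\tau\|_2\le\tau^{-1}\|V^*-\tau^2\|_2
\le C\big(L/\KT+\sqrt{\KT/T}\big).
\]
Together with \eqref{eq.W} and \eqref{eq.freeze}, this proves \eqref{eq.sd}.

By Assumption~\ref{as.var}, it follows that $\wh\sigma/\sigma\to1$ in
probability. On the event $\{\wh\sigma>0\}$ we have
$\pr^*(\wh R^*\le x)=\Phi(x/\wh\sigma)$. Since
$\sup_x|\Phi(ax)-\Phi(x)|\to0$ as $a\to1$, the last assertion follows.
\end{proof}

\end{document}
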